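\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Nlc}{\operatorname{Nlc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Canonical algebras]
{Canonical algebras of varieties with isolated Gorenstein singularities}
\author{Claude}
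\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the invariance of plurigenera and the finite generation of the canonical algebra hold for projective varieties with arbitrary isolated normal Gorenstein singularities. These need not be rational, log canonical or smoothable.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\pi\colon X\to S$ be a flat projective morphism onto a nonsingular complex curve, and let $Y$ be a normal fiber. Pluricanonical forms can be restricted to $Y$, which gives a homomorphism
\begin{equation}\label{res}
\cR_{X/S}(K_X)=\bigoplus_{m\ge 0}\pi_*\cO_X(mK_X)\longrightarrow
\cR(Y,K_Y)=\bigoplus_{m\ge 0}H^0(Y,mK_Y).
\end{equation}
We write $P_m(Y)=h^0(Y,mK_Y)$. These numbers are computed on $Y$ itself, and they may exceed the plurigenera of a resolution.

Two basic theorems hold when $Y$ has canonical singularities. The map~\eqref{res} is surjective, by Siu~\cite{Siu98,Siu02}, Kawamata~\cite{Kaw99}, Nakayama~\cite{Nak04} and Takayama~\cite{Tak07}. Its target is finitely generated, by Birkar, Cascini, Hacon and M\textsuperscript{c}Kernan~\cite{BCHM}. The assumption on singularities has looked essential. It reappears in Ambro's description~\cite{Amb06} of restricted log canonical algebras. Koll\'ar~\cite{Kol21} suggested that canonical singularities are the largest class for his version of the invariance theorem, which fails for a surface with a quotient singularity. Outside the log canonical category, finite generation fails already for normal Gorenstein threefolds (Wilson~\cite{Wil81}).

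We prove that at an isolated Gorenstein point no condition on discrepancies is needed.

\begin{thm}\label{mr}
Let $Y$ be a normal complex projective variety. Assume that $Y$ has canonical singularities outside a finite set $Z$, and is Gorenstein at the points of $Z$.
\begin{itemize}
\item[(1)] For every flat projective family over a nonsingular curve with fiber $Y$, the map~\eqref{res} is surjective. Thus each $P_m$ is constant in a connected flat projective family of such varieties.
\item[(2)] The algebra $\cR(Y,K_Y)$ is finitely generated.
\item[(3)] If $K_Y$ is pseudo-effective, $Y$ has a minimal model with semiample canonical divisor, isomorphic to $Y$ near its non-canonical points. Otherwise $Y$ is log canonical.
\end{itemize}
\end{thm}

The theorem applies, for instance, to every projective local complete intersection of dimension at least two with isolated singularities. Nothing is assumed about the singularities of the total space. For earlier work on the plurigenera of normal Gorenstein surfaces, see Wilson~\cite{Wil78,Wil79} and Sakai~\cite{Sak82}.

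Property (1) fails when $Z$ is a curve (Example~\ref{ex}). For singular loci of any dimension, the relevant condition is the sign of the canonical class on them.

\begin{thm}\label{sec}
Let $Y$ be a normal complex projective variety which is Gorenstein along its non-canonical locus $Z$. Let $Y_\eta$ be the generic fiber of a flat projective deformation of $Y$ over a nonsingular curve.
\begin{itemize}
\item[(1)] If $Y$ is not log canonical and $K_Y$ is nef on the non-log canonical locus, then $K_Y$ is pseudo-effective.
\item[(2)] If $K_Y\vert_Z$ is nef, then $\vol(K_Y)=\vol(K_{Y_\eta})$. Moreover, $K_Y$ is pseudo-effective if and only if $K_{Y_\eta}$ is.
\item[(3)] If $K_Y$ is big and $K_Y\vert_Z$ is ample, then $\cR(Y,K_Y)$ is finitely generated and~\eqref{res} is surjective in large degrees.
\end{itemize}
\end{thm}

Multiplier ideals usually restrict an extension theorem to sections which vanish along $Z$. We use Siu's induction in the opposite way, to lift sections \emph{from} $Z$. Since the canonical divisor is Cartier there, the absence of base points on $Z$ passes from $L$ to $K+L$ with no loss. It follows that the Minimal Model Program never meets $Z$. Hashizume~\cite{Has} constructed minimal models for arbitrary pairs with an ample part in the boundary, under a hypothesis of this kind. We show that his hypothesis is automatic in our situation, and we remove the ample part. The invariance of plurigenera is then checked on a minimal model, following Nakayama~\cite{Nak86}.

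Theorem~\ref{sec}.(1) comes from iterating Ambro's extension theorem from the non-log canonical locus~\cite{Amb14}. The reduction to the base of the Iitaka fibration follows Fujino and Mori~\cite{FM}, and the passage from finite generation to a minimal model follows Lai~\cite{Lai}.

When $K_Y$ is not big, the proof of Theorem~\ref{mr} uses the existence of good minimal models for log canonical pairs, established in the recent preprints~\cite{OAI,HJL}. Theorem~\ref{sec}, and Theorem~\ref{mr} for big $K_Y$, are independent of them. We do not treat non-projective deformations.

\section{Preliminary}

\subsection{Notation}
We work over $\C$. Varieties are projective over an affine base $S$, and bigness, ampleness and pseudo-effectivity are relative to $S$. We abbreviate simple normal crossings to snc. The positive and negative parts of a $\Q$-divisor $B$ are $B^+$ and $B^-$. Its part with coefficients at least one is $B^{\ge 1}$. The non-log canonical locus of a pair is denoted by $\Nlc$.

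Let $D$ be a $\Q$-Cartier $\Q$-divisor, with stable base locus $\bB(D)$, and let $A$ be ample. For a divisorial valuation $v$, put
$$
v\Vert D\Vert=\inf\{v(D');\ 0\le D'\sim_\Q D\},\qquad
\sigma_v(D)=\lim_{\lambda\downarrow 0}v\Vert D+\lambda A\Vert,
$$
and let $\bB_-(D)=\bigcup_{\lambda>0}\bB(D+\lambda A)$.

A \emph{good model} of $D$ is a birational map $\varphi\colon X\dashrightarrow X'$ of normal varieties over $S$ such that:
\begin{itemize}
\item[(i)] $\varphi$ extracts no divisor, and is an open immersion on $X\setminus\bB(D)$;
\item[(ii)] $D'=\varphi_*D$ is $\Q$-Cartier and semiample;
\item[(iii)] on a common resolution, with projections $p$ to $X$ and $q$ to $X'$, the divisor $p^*D-q^*D'$ is effective and $q$-exceptional.
\end{itemize}
If $D$ has a good model, its algebra of sections is finitely generated.

We will use the following construction twice. Let $B$ be a $\Q$-divisor supported on an snc divisor of a nonsingular variety. Subdivide the associated cone complex along the zero set of the log discrepancy function, and refine the result to a regular projective subdivision. In the log pullback of $B$, no component with coefficient greater than one meets a toroidal divisor with coefficient less than one. We call this a \emph{separating modification}.

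\subsection{Known results}

\begin{thm}[Injectivity]\label{inj}
Let $V$ be nonsingular.
\begin{itemize}
\item[(1)] {\rm(\cite{EV,Amb14})} Assume that $S$ is a point. Let $\Gamma$ be a reduced snc divisor and $T$ an effective divisor supported by $\Gamma$. Then $H^1(K_V+\Gamma)\to H^1(K_V+\Gamma+T)$ is injective.
\item[(2)] {\rm(Koll\'ar; see~\cite{EV,Fuj})} Let $L$ be a divisor with $L\sim_\Q cM+\Phi$, where $c>0$, $M$ is free, and $\Phi$ has snc support and coefficients in $[0,1)$. Let $T$ be an effective divisor with $\vert kM-T\vert\ne\emptyset$ for some $k$. Then $H^1(K_V+L)\to H^1(K_V+L+T)$ is injective.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Corollaries 1.4 and 1.5]{Has}}]\label{has}
Let $X$ be normal and projective over a normal quasi-projective variety. Let $\Delta\ge 0$ be a $\Q$-divisor with $K_X+\Delta$ $\Q$-Cartier, and let $A$ be an ample $\Q$-divisor.
\begin{itemize}
\item[(1)] Assume that $K_X+\Delta+A$ is pseudo-effective and its stable base locus misses $\Nlc(X,\Delta)$. Then some Minimal Model Program for this divisor ends with a good model.
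\item[(2)] Assume that $K_X+\Delta$ is pseudo-effective and $\bB_-(K_X+\Delta)$ misses $\Nlc(X,\Delta)$. Then there is a Minimal Model Program for $K_X+\Delta$ with scaling of $A$, whose scaling numbers tend to zero.
\end{itemize}
\end{thm}

We need only the following consequence of~\cite{OAI} and~\cite[Theorem 1.1]{HJL}.

\begin{thm}\label{gmm}
Let $(F,\Gamma)$ be a projective log canonical pair with rational boundary, such that $K_F+\Gamma$ is pseudo-effective. Then $\kappa(K_F+\Gamma)\ge 0$. If $\kappa(K_F+\Gamma)=0$, then for every divisor $A$ the numbers $h^0(m(K_F+\Gamma)+A)$, with $m$ divisible, are bounded.
\end{thm}

\begin{thm}[{\cite[Theorem 0.2]{Amb04}}]\label{cbf}
Let $f\colon V\to Q$ be a contraction of normal varieties and $B$ a $\Q$-divisor, not necessarily effective, with $K_V+B\sim_\Q f^*D$. Assume that $(V,B)$ is klt over the generic point, and that $f_*\cO_V(\lceil{\mathbf A}(V,B)\rceil)$ has rank one, where ${\mathbf A}$ is the discrepancy b-divisor. Write
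$$
D\sim_\Q K_Q+\Delta_Q+M_Q,\qquad \Delta_Q=\sum_P(1-t_P)P,
$$
where $t_P$ is the log canonical threshold of $f^*P$ over the generic point of $P$. Then $M_Q$ is nef on every sufficiently high model of $Q$. Its class depends only on the generic fiber of $(V,B)$.
\end{thm}

\subsection{Iitaka fibrations}\label{iit}
Let $G\ge 0$ be a $\Q$-Cartier $\Q$-divisor on a normal variety $X$. By flattening, its Iitaka fibration over $S$ is represented by a birational morphism $\mu\colon V\to X$ and an equidimensional contraction $f\colon V\to Q$. Here $V$ is normal, $Q$ is nonsingular, and $Q$ may be replaced by any higher nonsingular model. Write
\begin{equation}\label{dec}
\mu^*G=f^*D_Q+R,
\end{equation}
where $D_Q$ is the largest $\Q$-divisor for which $R\ge 0$. Then $D_Q$ is big, and $H^0(X,mG)=H^0(Q,mD_Q)$ for divisible $m$. Over each prime divisor of $Q$ there is a prime divisor of $V$ which is not in $R$.

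We call $G$ \emph{abundant} if, on a resolution of the generic fiber of $f$, the numbers $h^0(m\mu^*G+A)$ are bounded for every $A$. The next lemma is known in the absolute case (see~\cite{Nak04,Leh}). We include a proof, since we need it over a base.

\begin{lem}\label{sig}
If $G$ is abundant, then $\sigma_v(G)=v\Vert G\Vert$ for every $v$.
\end{lem}

\begin{proof}
Replace $V$ by a resolution, and omit $\mu^*$. All integers $m$ below are sufficiently divisible. Fix an ample divisor $A_0$, and an effective ample divisor $A$ such that the sheaves $\cO_V(mG+A)\otimes\cJ(\Vert mG+A_0\Vert)$ are globally generated. For each $m$ there is then a rational function $g\in H^0(mG+A)$ with
\begin{equation}\label{up}
v(g)+mv(G)+v(A)\le m\sigma_v(G).
\end{equation}

On the generic fiber, the spaces $H^0(mR+A)$ increase with $m$ and have bounded dimension. They stabilize to a $\C(Q)$-space $U\subset\C(V)$, with basis $e_1,\dots,e_r$. Write $g=\sum u_ie_i$. We claim that $u_i\in H^0(Q,mD_Q+H)$, for a divisor $H$ independent of $m$ and $g$.

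Over a fixed dense open subset of $Q$, the sheaves $f_*\cO_V(mG+A)$, for large $m$, all coincide and are free with basis $(e_i)$. So only finitely many prime divisors $P\subset Q$ matter. Choose $P'$ dominating $P$ and not contained in $R$, and let $t$ be a uniformizer of $\cO_P$. The ring $\cO_{P'}\otimes_{\cO_P}\widehat\cO_P$ is a Noetherian domain, because the generic fiber is geometrically integral. By Krull's theorem it is $t$-adically separated. Hence $(U\cap\cO_{P'})\otimes\widehat\cO_P$ is separated and of finite rank over a complete discrete valuation ring, so it is finitely generated. The same then holds for the $\cO_P$-module $U\cap\cO_{P'}$. This module contains $t^{m\cdot\mult_PD_Q+a}g$, for a constant $a$. The claim follows.

Since $D_Q$ is big, we may enlarge $H$ so that $H\sim m_1D_Q$. Each nonzero $u_i$ then gives a member of $\vert(m+m_1)G\vert$. Therefore $v(u_i)+mv(G)\ge m\cdot v\Vert G\Vert-C$, with $C$ independent of $m$. The same estimate holds for $g$, with another constant. Comparing with~\eqref{up} gives $\sigma_v(G)\ge v\Vert G\Vert$. The opposite inequality is clear.
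\end{proof}

\begin{lem}\label{sub}
Let $Q$ be nonsingular, and let $D\sim_\Q K_Q+\Delta+M$ be big, where $\Delta$ is a $\Q$-divisor with snc support and $M$ is a nef $\Q$-divisor. Assume that
\begin{itemize}
\item[(a)] $\bB(D)\cap\Supp(\Delta^{\ge 1})=\emptyset$;
\item[(b)] $H^0(mD)=H^0(mD+m\Delta^-)$ for divisible $m$.
\end{itemize}
Then the algebra of sections of $D$ is finitely generated.
\end{lem}

\begin{proof}
The assumptions are preserved by log pullback. So we may assume that $D\sim_\Q A+C$, where $A$ is ample and $C\ge0$ has snc support containing that of $\Delta$. Choose a rational $\epsilon_0>0$ such that $(\Delta+\epsilon_0C)^{\ge1}$ and $\Delta^{\ge 1}$ have the same support. Let $\rho\colon Q'\to Q$ be a separating modification for $\Delta+\epsilon_0C$.

Take a rational $\epsilon$ slightly smaller than $\epsilon_0$. Then take a very small exceptional $\Q$-divisor $F\ge0$ such that $A'=\rho^*(M+\epsilon A)-F$ is ample. Define $\Delta'$ by
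$$
K_{Q'}+\Delta'=\rho^*(K_Q+\Delta+\epsilon C)+F.
$$
The coefficients which were equal to one for $\epsilon_0$ now lie in $(0,1)$. Hence ${\Delta'}^{\ge 1}$ is disjoint from ${\Delta'}^-$, and it lies over $\Supp(\Delta^{\ge1})$. By (a), the stable base locus of
$$
K_{Q'}+{\Delta'}^++A'\sim_\Q(1+\epsilon)\rho^*D+{\Delta'}^-
$$
misses $\Nlc(Q',{\Delta'}^+)$. This divisor has a good model, by Theorem~\ref{has}.(1). Since $\rho_*{\Delta'}^-\le\Delta^-$, assumption (b) shows that its algebra and that of $D$ have a common truncation.
\end{proof}

\subsection{Cohomology of the structure sheaf}
The following is a variant of the base change theorem of Du Bois and Jarraud~\cite{DBJ}.

\begin{lem}\label{db}
Let $W$ be a normal projective Cohen--Macaulay scheme of pure dimension $n$, with rational singularities outside a finite set. Then the numbers $h^i(\cO_W)$ are locally constant in a flat projective deformation of $W$.
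\end{lem}

\begin{proof}
Let $\mathcal C$ be the cone of the map $\cO_W\to\underline\Omega^0_W$ to the Du Bois complex. Its support is finite. For $w$ in this support, the maps $H^j_w(\cO_W)\to{\mathbb H}^j_w(\underline\Omega^0_W)$ are surjective~\cite{Kov}. Thus ${\mathcal H}^j(\mathcal C)_w$ embeds in $H^{j+1}_w(\cO_W)$, which vanishes for $j\le n-2$. It follows that $H^i(\cO_W)\to{\mathbb H}^i(\underline\Omega^0_W)$ is injective for $i<n$.

By Hodge theory, $H^i(W,\C)$ surjects onto ${\mathbb H}^i(\underline\Omega^0_W)$. So it surjects onto $H^i(\cO_W)$ for $i<n$. This map factors through the cohomology of each infinitesimal neighborhood of $W$ in the family. Hence the $i$-th direct image of the structure sheaf commutes with base change for $i<n$. The same is automatic for $i=n$, so all these direct images are locally free.
\end{proof}

\section{Sections along the non-canonical locus}

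The first statement assumes no global positivity.

\begin{prop}\label{nlc}
Let $X$ be a normal projective variety with $K_X$ $\Q$-Cartier. Assume that $\Nlc(X)\ne\emptyset$ and that $K_X$ is Cartier near this set.
\begin{itemize}
\item[(1)] If $K_X$ is nef on $\Nlc(X)$, then $K_X$ is pseudo-effective.
\item[(2)] {\rm(cf.~\cite{Amb14})} If $\Nlc(X)$ is finite, some member of $\vert K_X\vert$ misses it.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mu\colon V\to X$ be a log resolution, followed by a separating modification, and write $\mu^*K_X=K_V+B$. The divisor $B^{\ge1}$ is integral. Write it as $\Gamma+T$, where $\Gamma$ is its reduced support. Then $\mu(T)=\Nlc(X)$. The divisor $D=K_V+\Gamma+T$ agrees with $\mu^*K_X$ near $T$, and $\mu_*D=K_X$.

We claim that if $\vert L\vert$ has no base points on $T$, then
\begin{equation}\label{lift}
H^0(V,D+L)\to H^0(T,(D+L)\vert_T)
\end{equation}
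is surjective. Resolve the base ideal of $\vert L\vert$ by a log resolution $V'\to V$ which is an isomorphism near $T$. Let $\Gamma'$ be the proper transform of $\Gamma$, and let $M$ be a general member of the mobile part. Then $\Gamma'+M$ is reduced and snc. By Theorem~\ref{inj}.(1), every section on $T$ lifts to a section of $K_{V'}+\Gamma'+M+T$. Pushing it down to $V$ proves the claim.

For (2), take $L=0$ and note that $\cO_T(D)$ is trivial. For (1), $D\vert_T$ is nef. By Fujita's vanishing theorem and Castelnuovo--Mumford regularity, there is a very ample divisor $A$ such that $\cO_T(mD+A)$ is globally generated for all $m\ge0$. By~\eqref{lift} and induction on $m$, the system $\vert mD+A\vert$ has no base points on $T$. So $\vert mK_X+\mu_*A\vert\ne\emptyset$ for all $m$.
\end{proof}

From now on, $S$ is a point or a nonsingular affine curve. Let $\pi\colon X\to S$ be a projective contraction from a normal variety. Let $Y$ be either the zero divisor, or a normal fiber with $Y\sim 0$. Denote by $N$ the locus where $(X,Y)$ is not purely log terminal, and put $K=K_X$. We assume:
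\begin{itemize}
\item[(H)] $K$ is $\Q$-Cartier, it is Cartier near $N$, and $X\setminus N$ has canonical singularities.
\end{itemize}
On a log resolution, write $\mu^*(K+Y)=K_V+Y_V+B$, where $Y_V$ is the proper transform. The divisor $\Sigma=B^{\ge1}$ is integral and exceptional. We give $N$ the scheme structure defined by the adjoint ideal $\mu_*\cO_V(-\Sigma)$. This ideal does not depend on $\mu$.

The families in Theorems~\ref{mr} and~\ref{sec} satisfy (H) after shrinking $S$. Indeed, let $Z$ be the non-canonical locus of $Y$. Then $X$ is Gorenstein along $Z$, and is canonical along $Y\setminus Z$ by~\cite{Kaw99}. By inversion of adjunction~\cite[Theorem 5.50]{KM}, $N\cap Y=Z$ as sets. Finally, a klt Gorenstein singularity is canonical. For these families we may also assume that $X$ is Gorenstein near $N$, and that $N$ is finite over $S$ if $Z$ is finite.

\begin{lem}\label{step}
Let $L$ be a big $\Q$-Cartier Weil divisor, Cartier near $N$, with $\bB_-(L)\cap N=\emptyset$. If $\cO_N(K+L)$ is globally generated, then $\vert K+L\vert$ has no base points on $N$.
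\end{lem}

\begin{proof}
On a suitable log resolution, $\mu^*L\sim_\Q A_1+C$, with $A_1$ ample and $C\ge0$. Since $Y\sim0$, we may assume that $Y_V$ is not a component of $C$. Fix an ample divisor $A$ on $X$. Choose rational numbers $0<\delta\ll\epsilon\ll1$, and write
$$
\mu^*L\sim_\Q(1-\epsilon)\mu^*(L+\delta A)+
\bigl(\epsilon A_1-(1-\epsilon)\delta\mu^*A\bigr)+\epsilon C.
$$
The middle term is ample. The stable base locus of $L+\delta A$ misses $N$, and does not contain $Y$ if $Y\ne0$. After blowing up away from $\mu^{-1}N$, we obtain $F\ge0$ such that $\mu^*L-F$ is ample, $Y_V$ is not a component of $F$, and $\lfloor F\rfloor=0$ near $\mu^{-1}N$. We may assume that all the divisors involved have snc support.

Set $P=K_V+Y_V+\lceil\mu^*L-F\rceil$. By Kawamata--Viehweg vanishing on $V$ and on $Y_V$, we have $H^1(V,P)=0$. Hence $H^0(V,P+\Sigma)$ surjects onto $H^0(\Sigma,(P+\Sigma)\vert_\Sigma)$. Moreover, $\mu_*(P+\Sigma)\le K+Y+L$, and near $\Sigma$ we have
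$$
P+\Sigma=\mu^*(K+Y+L)+B^-.
$$
Take a section of $\cO_N(K+Y+L)$, pull it back to $\Sigma$, multiply it by the equation of $B^-$, and lift it to $V$. We obtain a section of $K+Y+L\sim K+L$ on $X$. Since $B^-$ and $\Sigma$ have no common component, the two sections agree on $N_{\rm red}$.
\end{proof}

\begin{lem}\label{tower}
Let $A$ be an ample Cartier divisor and $\lambda>0$ a rational number. If $K+\lambda A$ is big and its restriction to $N$ is ample, then $\bB(K+\lambda A)\cap N=\emptyset$.
\end{lem}

\begin{proof}
Take $q$ large and divisible, and put $L_j=jK+qA$ for $0\le j\le q/\lambda$. We have $L_j=j(K+\lambda A)+(q-j\lambda)A$. So all the $L_j$ are big, and all the sheaves $\cO_N(L_j)$ are globally generated. The system $\vert L_0\vert$ is free. By Lemma~\ref{step} and induction, no $\vert L_j\vert$ has a base point on $N$. Now take $j=q/\lambda$.
\end{proof}

\begin{lem}\label{fib}
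Assume $Y\ne0$. Let $\Delta$ be zero, or $\frac{\lambda}{k}$ times a general member of $\vert kA\vert$ with $k\gg0$. Assume that $\bB(K+\Delta)\cap N=\emptyset$, and let $\varphi\colon X\dashrightarrow X'$ be a good model of $K+\Delta$. Then the corresponding fiber $Y'$ of $X'$ is normal, $(X',Y'+\Delta')$ is purely log terminal outside $\varphi(N)$, and
$$
H^0(Y,m(K+\Delta)\vert_Y)=H^0(Y',m(K_{X'}+\Delta')\vert_{Y'})
$$
for divisible $m$. If $\Delta=0$, then $P_m(Y)=P_m(Y')$ for all $m\ge1$.
\end{lem}

\begin{proof}
Since $Y\sim0$, it is not contained in $\bB(K+\Delta)$. Since $\varphi$ extracts no divisor, $Y'$ is the proper transform of $Y$. Discrepancies do not decrease under $\varphi$, and $\varphi$ is an isomorphism near $N$. This gives the assertion on pure log terminality, and with it the normality of $Y'$.

By adjunction we obtain effective boundaries $\Delta_Y$ and $\Delta_{Y'}$, which vanish if $\Delta=0$. On a common resolution of $Y$ and $Y'$,
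$$
p^*(K_Y+\Delta_Y)=q^*(K_{Y'}+\Delta_{Y'})+F,\qquad F\ge0.
$$
It suffices to show that $F$ is $q$-exceptional. Let $P$ be a prime divisor of $Y'$. If its center on $Y$ is not contained in $\bB(K+\Delta)$, then $\mult_PF=0$. Otherwise the center misses $N$, and is not a component of $\Delta_Y$ because $\Delta$ is general. The pair $(Y,\Delta_Y)$ is canonical outside $N$. So the discrepancies satisfy
$$
a(P;Y,\Delta_Y)\ge0\ge a(P;Y',\Delta_{Y'}).
$$
Hence $\mult_PF=a(P;Y',\Delta_{Y'})-a(P;Y,\Delta_Y)\le0$.
\end{proof}

Suppose that $\Delta=0$ in Lemma~\ref{fib}, and that $X$ is Gorenstein near $N$. Then the sheaves $\cO_{X'}(iK_{X'})$, $i\in{\mathbb Z}$, are Cohen--Macaulay. This is clear near $\varphi(N)$, and follows from~\cite[Corollary 5.25]{KM} elsewhere. They are therefore flat over $S$, and
\begin{equation}\label{cm}
\cO_{X'}(iK_{X'})\vert_{Y'}=\cO_{Y'}(iK_{Y'}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sec}]
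Property (1) is Proposition~\ref{nlc}.(1).

(2) By semicontinuity, we may assume that $K_Y$ is pseudo-effective. Fix an ample divisor $A$ on the total space $X$. Let $\lambda_0$ be the infimum of the $\lambda\ge0$ for which $K+\lambda A$ is big, and take a rational $\lambda>\lambda_0$. After shrinking $S$, the divisor $K+\lambda A$ is ample on $N$. By Lemma~\ref{tower} and Theorem~\ref{has}.(1), it has a good model. On that model, the volumes on the fibers are intersection numbers, so they are constant. Lemma~\ref{fib} gives
$$
\vol(Y_\eta,K+\lambda A)=\vol(Y,K_Y+\lambda A).
$$
By continuity this also holds for $\lambda=\lambda_0$. If $\lambda_0>0$, the left side is zero and the right side is positive. Therefore $\lambda_0=0$, which proves (2).

(3) We may assume that $K\vert_N$ is ample. By (2), $K$ is big. Lemma~\ref{tower} gives $\bB_-(K)\cap N=\emptyset$. Lemma~\ref{step}, applied to a large multiple of $K$, gives $\bB(K)\cap N=\emptyset$. Write $K\sim_\Q A+C$ with $A$ ample and $C\ge0$. For small $\epsilon>0$ we have $\Nlc(X,\epsilon C)\subseteq N$. By Theorem~\ref{has}.(1), the divisor $(1+\epsilon)K\sim_\Q K+\epsilon C+\epsilon A$ has a good model $X'$. The same argument over a point gives a good model of $K_Y$, and hence finite generation.

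The divisor $K_{Y'}$ is nef and big. Let $q\colon\tilde Y\to Y'$ be a log resolution. For $m\ge2$, the sheaf
$$
q_*\cO_{\tilde Y}(K_{\tilde Y}+\lceil(m-1)q^*K_{Y'}\rceil)\subseteq\cO_{Y'}(mK_{Y'})
$$
has no higher cohomology. The quotient is $\cO_Z(mK_Y)$, where $Z$ carries the scheme structure of the multiplier ideal of $Y$. So $H^1(Y',mK_{Y'})=0$ for large $m$, by Serre vanishing on $Z$. The surjectivity of~\eqref{res} in these degrees follows from~\eqref{cm} and Lemma~\ref{fib}.
\end{proof}

If $Z$ is finite, the last argument works for every $m\ge2$. The case $m=1$ follows from Lemma~\ref{db} and duality. Thus Theorem~\ref{mr} is already proved for big $K_Y$.

\section{Proof of Theorem~\ref{mr}}

\begin{thm}\label{gm}
Assume {\rm(H)}. If $N$ is finite over $S$ and $K$ is pseudo-effective, then $\bB(K)\cap N=\emptyset$ and $K$ has a good model.
\end{thm}

\begin{proof}
By Lemma~\ref{tower},
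\begin{equation}\label{bm}
\bB_-(K)\cap N=\emptyset.
\end{equation}
Let $N_0\subseteq N$ be the non-klt locus of $X$.

{\em Step 1.} We show that $K$ is $\Q$-linearly equivalent to an effective abundant divisor $G$. This can be checked on a very general fiber of $\pi$, so in this step $S$ is a point. If $X$ is log canonical, $G$ exists by Theorem~\ref{gmm}. Otherwise, Proposition~\ref{nlc}.(2) gives $G\in\vert K\vert$ disjoint from $\Nlc(X)$.

Take a log resolution $\mu\colon V\to X$ of $(X,G)$ on which the Iitaka fibration is a morphism, and such that $\mu^{-1}\Nlc(X)$ is a divisor. Write $\mu^*K=K_V+B$, and set $T=\sum_{b_P>1}(b_P-1)P$, where $b_P=\mult_PB$.

Suppose first that $T=0$ or $\kappa(K)>0$. In the second case, the pluricanonical maps are defined at the finitely many points of $\Nlc(X)$. So in both cases a very general fiber $F$ of the Iitaka fibration misses $T$. Let $\Gamma$ be the reduced exceptional divisor. Then $K_F+\Gamma\vert_F=(\mu^*K+E)\vert_F$, for some effective $\mu$-exceptional $E$. The divisors $\mu^*K+E$ and $\mu^*K$ have the same Iitaka fibration, so $\kappa(K_F+\Gamma\vert_F)=0$. By Theorem~\ref{gmm}, $G$ is abundant.

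Suppose now that $T\ne0$ and $\kappa(K)=0$. Let $\Gamma_1$ be the reduced preimage of $\Nlc(X)$. Let $\Gamma_2$ be the reduced divisor formed by the components of $\mu^*G$, and by the components of $B^{\ge1}$ not in $\Gamma_1$. Since $N_0$ is finite, $\Gamma_1$ and $\Gamma_2$ are disjoint. Put $\Gamma=\Gamma_1+\Gamma_2$.

The divisor $K_V+\Gamma$ is not pseudo-effective. Otherwise, Theorem~\ref{gmm} gives a nonzero section of $m(K_V+\Gamma)$ for some divisible $m$. Multiplying it by the $m$-th power of the equation of $G$, we obtain a section of $2mK$ which vanishes at $\Nlc(X)$. Its divisor differs from $2mG$, which contradicts $\kappa(K)=0$.

By~\cite{BCHM}, a Minimal Model Program for $K_V+\Gamma$ ends with a Mori fiber space. Apply the connectedness theorem of Koll\'ar and Shokurov~\cite[Theorem 17.4]{K+} to each extremal contraction, including the last one. It shows inductively that the images of $\Gamma_1$ and $\Gamma_2$ remain disjoint. On the other hand, $K_V+\Gamma+T\ge\mu^*K$ is $\Q$-linearly equivalent to an effective divisor. So the transform of $T$ is ample on the fibers of the Mori fiber space, and $\Gamma_1$ maps onto its base. Hence every component of $\Gamma_2$ has been contracted. Thus $\mu^*G$ is exceptional for a birational contraction, and $h^0(m\mu^*G+A)$ is bounded for every $A$.

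{\em Step 2.} We return to the base $S$, and use the notation of \S\ref{iit}. By~\eqref{bm} and Lemma~\ref{sig},
\begin{equation}\label{zero}
v\Vert K\Vert=0\quad\text{whenever the center of $v$ meets }N.
\end{equation}
The divisor $R$ in~\eqref{dec} is contained in the pullback of every member of $\vert K\vert_\Q$, so it misses $\mu^{-1}N$. Therefore $f^*D_Q$ is numerically trivial over $S$ on $\mu^{-1}N$. Since $D_Q$ is big, either $\dim Q=\dim S$, or $f(\mu^{-1}N)\ne Q$.

In the first case $Q=S$, and $\cR_{X/S}(K)$ is finitely generated. In Steps 3 and 4 we assume the second case.

{\em Step 3.} We show that $\bB(K)\cap N_0=\emptyset$. Let $\nu\colon\tilde V\to X$ be a log resolution dominating $V$. Write $\nu^*K=K_{\tilde V}+\tilde B$ and $\Sigma=\tilde B^{\ge1}$. Fix $r\ge 1$ such that $rK$ is Cartier.

By~\eqref{zero} and quasi-compactness, for $l$ large and divisible the base ideal of $\vert l\nu^*K\vert$ has order less than $l/r$ at every point of $\nu^{-1}N_0$. Hence the multiplier ideal $\cJ=\cJ(\frac rl\vert l\nu^*K\vert)$ is trivial near $\Sigma$. By Step 2, $\Sigma$ does not dominate the image of the map defined by $\vert lK\vert$. Theorem~\ref{inj}.(2), applied on a resolution of the base ideal, shows that
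$$
H^1(\cO(K_{\tilde V}+r\nu^*K)\otimes\cJ)\to
H^1(\cO(K_{\tilde V}+\Sigma+r\nu^*K)\otimes\cJ)
$$
is injective. So the sections of $K_{\tilde V}+\Sigma+r\nu^*K$ on $\Sigma$ lift to $\tilde V$. The scheme-theoretic image of $\Sigma$ in $X$ is affine. As at the end of the proof of Lemma~\ref{step}, we conclude that $\vert(r+1)K\vert$ has no base points on $N_0$.

{\em Step 4.} We show that $\cR_{X/S}(K)$ is finitely generated. Write $\mu^*K=K_V+B$, so that
$$
K_V+B-R\sim_\Q f^*D_Q.
$$
By Step 2, the pair $(V,B-R)$ is klt over the generic point of $Q$. The rank condition of Theorem~\ref{cbf} holds too. Indeed, on any resolution, the round-up of the discrepancy divisor is effective on the generic fiber, and is bounded there by a multiple of the pullback of $G$ plus a divisor exceptional over $X$. Such a sum has Iitaka dimension zero on that fiber.

Choose $Q$ high enough in \S\ref{iit}. Then $D_Q\sim_\Q K_Q+\Delta_Q+M_Q$, where $M_Q$ is nef and $\Delta_Q$ has snc support. We check the assumptions of Lemma~\ref{sub}.

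Since $R\ge0$, the divisor $\Delta_Q^{\ge1}$ is supported in $f(\mu^{-1}N_0)$. This set misses $\bB(D_Q)$, by Step 3 and~\eqref{dec}. This proves (a).

For (b), let $P'$ be a prime divisor of $X$ which does not dominate $Q$. It dominates a prime divisor $P\subset Q$, with some multiplicity $e\ge1$. By the definition of the threshold, $et_P-\mult_{P'}R\le1$. Hence
$$
e\cdot\mult_P\Delta_Q^-\le\mult_{P'}R.
$$
It follows from~\eqref{dec} that every $u\in H^0(mD_Q+m\Delta_Q^-)$ satisfies $(u)+mG\ge0$ on $X$. So $u\in H^0(mD_Q)$, and Lemma~\ref{sub} applies.

{\em Step 5.} The algebra $\cR_{X/S}(K)$ is now finitely generated in both cases. Choose a divisible $l$ such that its $l$-th truncation is generated in degree one. Let $\mathfrak b$ be the base ideal of $\vert lK\vert$. Then $v\Vert K\Vert=v(\mathfrak b)/l$ for every $v$. By~\eqref{zero}, $\bB(K)\cap N=\emptyset$.

Over $X\setminus N$, take the canonical modification~\cite{BCHM} of the normalized blow-up of $\mathfrak b$. It is an isomorphism outside $\bB(K)$, so it extends to a projective birational morphism $\nu\colon W\to X$ with the same property. Since $X$ is canonical along $\bB(K)$, we have
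$$
K_W\sim_\Q g^*H+F.
$$
Here $g\colon W\to Q_0=\Proj\cR_{X/S}(K)$ is a contraction, $H$ is ample, $F\ge0$, and $\Supp F=\nu^{-1}\bB(K)$.

For divisible $j\ge k$, the divisor $jF$ is fixed in $\vert jK_W\vert$, so $H^0(jg^*H+kF)=H^0(jg^*H)$. Letting $j$ grow, we obtain $g_*\cO_W(kF)=\cO_{Q_0}$. The divisor $F$ is bounded by a multiple of $\nu^*G$, so it is abundant over $Q_0$ by Step 1. Lemma~\ref{sig}, applied over the affine open subsets of $Q_0$, gives
$$
\sigma_P(K_W/Q_0)=\mult_PF>0
$$
for each component $P$ of $F$.

Run the program of Theorem~\ref{has}.(2) for $K_W$ over $Q_0$. It changes nothing outside $F$. If $P$ survives on the model with scaling number $\lambda_i$, then $\sigma_P(K_W+\lambda_iA/Q_0)=0$. Since $\lambda_i\to0$, all components of $F$ are contracted after finitely many steps. They include all the $\nu$-exceptional divisors. On the resulting variety $X'$, the canonical divisor is the pullback of $H$. On a common resolution, $p^*K-q^*K_{X'}$ is $\frac1l$ times the fixed part of $\vert lp^*K\vert$. Hence $X'$ is a good model of $K$.
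\end{proof}

\begin{proof}[Proof of Theorem~\ref{mr}]
We may take $Z$ to be the non-canonical locus. If $K_Y$ is not pseudo-effective, $Y$ is log canonical by Proposition~\ref{nlc}. Its plurigenera vanish, and so do those of the generic fiber of a deformation. Assume from now on that $K_Y$ is pseudo-effective. Properties (2) and (3) follow from Theorem~\ref{gm}, applied over a point.

For (1), shrink $S$ as in \S2. By Theorem~\ref{sec}.(2), $K$ is pseudo-effective. Let $X'$ be the good model given by Theorem~\ref{gm}. By Lemma~\ref{fib}, $P_m(Y)=P_m(Y')$, and $Y'$ is klt outside $Z$.

Fix $m\ge1$, and choose $r\ge m$ such that $rK_{X'}$ is Cartier and free. A general section of $rK_{X'}$ defines a cyclic cover
$$
{\mathcal W}=\Spec_{X'}\bigoplus_{i=0}^{r-1}\cO_{X'}(-iK_{X'}),
$$
flat and projective over $S$. By~\eqref{cm}, its special fiber $W$ is the corresponding cover of $Y'$. It is Cohen--Macaulay, \'etale over a neighborhood of $Z$, and klt elsewhere. So Lemma~\ref{db} applies to $W$.

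Let $n=\dim Y$. The sum of the numbers $h^n(\cO_{X'}(-iK_{X'})\vert_{X'_s})$, for $0\le i<r$, is constant near the special fiber. Each of them is upper semicontinuous, so each is constant. Take $i=m-1$. By duality,
$$
P_m(Y)=P_m(Y')=P_m(X'_\eta)=P_m(X_\eta).
$$
The sheaf $\pi_*\cO_X(mK)$ is locally free of this rank, and its fiber injects into $H^0(Y,mK_Y)$. Therefore~\eqref{res} is surjective. The last assertion of (1) follows by joining two points of the base by a chain of curves.
\end{proof}

\section{Applications}

Birational plurigenera can drop in a degeneration. Theorem~\ref{mr} bounds the drop by local invariants. For a resolution $\mu\colon\tilde Y\to Y$ and a point $y\in Z$, let $\gamma_m(Y,y)$ be the length at $y$ of $\cO_Y(mK_Y)/\mu_*\cO_{\tilde Y}(mK_{\tilde Y})$. This is Kn\"oller's local plurigenus.

\begin{cor}
Let $Y$ be as in Theorem~\ref{mr}, and let $X_s$ be a general fiber of a projective smoothing of $Y$. Then $\kappa(X_s)=\kappa(Y,K_Y)$, and for every $m\ge1$,
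$$
0\le P_m(X_s)-P_m(\tilde Y)\le\sum_{y\in Z}\gamma_m(Y,y).
$$
Moreover, near $Y$ the canonical models of the fibers form a flat family.
\end{cor}

\begin{proof}
We have $P_m(X_s)=P_m(Y)$, and $H^0(\tilde Y,mK_{\tilde Y})$ has codimension at most $\sum\gamma_m(Y,y)$ in $H^0(Y,mK_Y)$. The algebra $\cR_{X/S}(K)$ is flat over $S$. It is finitely generated by Theorem~\ref{gm}, and its fibers are the canonical algebras by Theorem~\ref{mr}.(1).
\end{proof}

\begin{cor}
Let $Y$ be a normal Gorenstein projective degeneration of uniruled manifolds. If $Y$ is not log canonical, its non-canonical locus contains a curve $C$ with $K_Y\cdot C<0$.
\end{cor}

\begin{proof}
Otherwise $K_Y$ is pseudo-effective by Theorem~\ref{sec}.(1). By Theorem~\ref{sec}.(2), so is the canonical divisor of the generic fiber, which is impossible.
\end{proof}

The index matters here. The projective cone over a curve $C$ of genus at least two, polarized by $3K_C$, has one singular point, which is $\Q$-Gorenstein and not log canonical. Its anticanonical divisor is ample, so Theorem~\ref{sec}.(1) fails for it.

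Finally, the set $Z$ in Theorem~\ref{mr}.(1) cannot have dimension one, even for hypersurface singularities.

\begin{exmp}\label{ex}
Let $\cE_s$ be a family of vector bundles on $\bP^1$, with $\cE_0=\cO\oplus\cO(3)^{\oplus2}$ and $\cE_s=\cO(2)^{\oplus3}$ for $s\ne0$. On $\bP(\cE_s)$, let $\xi$ be the tautological class, $f$ the class of a fiber, and $H=\xi-f$. Since $H^1(\cE_0(-1))=0$, all sections of $H$ extend from the special fiber. The system $\vert H\vert$ is very ample for $s\ne0$. For $s=0$, its base locus is a section $C$ with $\xi\cdot C=0$.

Let $X_s\to\bP(\cE_s)$ be the double cover branched along a general form of degree $10$ in the sections of $H$. The general fiber is nonsingular. The special fiber $Y$ is singular only along the curve over $C$, so it is a normal Gorenstein threefold. The canonical class of $X_s$ is the pullback of
$$
(-3\xi+4f)+5H=2\xi-f,
$$
which has degree $-1$ on $C$. We obtain
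$$
P_2(X_s)=h^0(\bP^1,S^4\cE_s\otimes\cO(-2)).
$$
For $s\ne0$ this bundle is $\cO(6)^{\oplus15}$, so $P_2(X_s)=105$. For $s=0$ it has the same Euler characteristic and a single negative summand, namely $\cO(-2)$. Hence $P_2(Y)=106$.
\end{exmp}

\end{document}
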